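\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sym}{sym}

\begin{document}
\title[Prescribed Weingarten curvature without symmetry]{Convex hypersurfaces of prescribed Weingarten curvature without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem of Alexandrov and Chern of prescribing the $k$-th Weingarten curvature of a convex hypersurface as a function of its normal. We prove that every positive smooth function on $\Sp^n$, $n\ge2$, is realized either by a closed strictly convex hypersurface or by a strictly convex capillary hypersurface with contact angle $\pi$, which bounds a convex body with one flat face. For the mean curvature in $\R^3$ this body is unique up to translation. Hence the vanishing of its face is necessary and sufficient for the solvability of the closed problem. For $k<n$ we show that no finite family of local integrals decides solvability. We also extend Gluck's solution of the generalized Minkowski problem to all Weingarten curvatures.
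\end{abstract}
\maketitle

\section{Introduction}

\subsection{Setup and motivation}
Let $n\geq2$, and let $\Sigma$ be a smooth hypersurface contained in the boundary of a convex body in $\R^{n+1}$, with outer unit normal $\nu$. We call $\Sigma$ \emph{strictly convex} if its principal curvatures $\kappa=(\kappa_1,\dots,\kappa_n)$ are positive. Its $k$-th \emph{Weingarten curvature} is the elementary symmetric function $W_k=\sigma_k(\kappa)$. The following question goes back to Alexandrov \cite{Al} and Chern \cite{Ch}; see \cite{GG}.

\medskip
\noindent\textbf{Problem:} \emph{Let $1\le k\le n$. For which positive smooth functions $f$ on $\Sp^n$ is there a closed strictly convex hypersurface with}
\begin{equation}\label{cur}
W_k=f(\nu)\ ?
\end{equation}

For $k=n$ this is the Minkowski problem, which is solvable if and only if
\begin{equation}\label{mink}
\int_{\Sp^n}x\,f^{-1}\,dA=0;
\end{equation}
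see \cite{CY,Po,Sch}. There are obstructions for $k<n$ as well. For instance, $\nu$ and $W_k\nu$ have integral zero over a closed hypersurface, which rules out $f=2+x_{n+1}$. Guan and Guan \cite{GG} showed, however, that \eqref{mink} is then neither necessary nor sufficient. They obtained existence under a symmetry assumption.

\medskip
\noindent\textbf{Theorem A} (\cite{GG}). \emph{If $f$ is invariant under a group of isometries of $\Sp^n$ without a common fixed point, then \eqref{cur} has a closed strictly convex solution.}
\medskip

Sheng, Trudinger and Wang \cite{STW} proved that an arbitrary $f$ becomes solvable after multiplication by $e^{\ip{\xi}{x}}$ for a suitable vector $\xi$. Mei, Wang and Weng \cite{MWW} proved the analogue of Theorem A, with even data, for \emph{capillary hypersurfaces}, which meet a hyperplane at a constant angle, here at most $\pi/2$. They identified estimates without evenness as the main obstacle to going further. See \cite{HI} for the even $L_p$ version. For $n=2$, a closed solution is unique up to translation if it exists \cite{Al,GWZ}, even among immersed spheres \cite{GM}. These existence results either assume a symmetry or change $f$ on the whole sphere. To our knowledge, no necessary and sufficient condition has been found for any $k<n$.

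In the Minkowski problem, the failure of \eqref{mink} has a geometric meaning. If $b=-\int xf^{-1}dA\neq0$, then by Minkowski's theorem $f^{-1}dA+|b|\delta_{b/|b|}$ is the area measure of a convex body. This body has a flat face of area $|b|$, and Gauss curvature $f(\nu)$ elsewhere. Such bodies were used by Alarc\'on and Souam \cite{AS}, and their local model is the obstacle problem of Savin \cite{Sa}. For $k<n$ there is no formula for $b$ and no counterpart of Minkowski's theorem for measures. We show that the geometric picture nevertheless persists.

\begin{defn}
A convex body $K$ is a \emph{closed solution} for $f$ if $\partial K$ is smooth, strictly convex and satisfies \eqref{cur}. It is a \emph{capillary solution} if $\partial K$ is of class $C^1$ and contains an $n$-dimensional face $F$ such that $\Sigma=\partial K\setminus F$ is smooth, strictly convex and satisfies \eqref{cur}.
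\end{defn}

In the second case, let $e$ be the outer normal of $F$. Then $\Sigma$ meets the hyperplane of $F$ with contact angle $\pi$, and $\nu:\Sigma\to\Sp^n\setminus\{e\}$ is a diffeomorphism. Thus $f$ is attained at every normal but one, and $K$ determines $f$. We define the \emph{defect} of $K$ by $b(K)=|F|e$, and put $b(K)=0$ for a closed solution.

\subsection{Main results}
Our main theorem places no restriction on $f$.

\begin{thm}\label{main}
Let $n\ge2$ and $1\le k\le n$. Every positive smooth function $f$ on $\Sp^n$ admits a closed solution or a capillary solution. If $f$ is invariant under a group $\Gamma\subset O(n+1)$, the solution can be chosen $\Gamma$-invariant.

Every solution $K$ of either kind has $\partial K\in C^{1,1/k}$, and its diameter is bounded in terms of $n$, $\min f$ and $\|f\|_{C^2}$. If $k=1$, the hypersurface $\Sigma$ of a capillary solution is smooth up to its boundary.
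\end{thm}

The defect of a $\Gamma$-invariant solution is fixed by $\Gamma$, so Theorem \ref{main} contains Theorem A. The exponent $1/k$ is optimal. Indeed, $f=2+x_{n+1}$ has a capillary solution of revolution. Near its face, $n-1$ principal curvatures are comparable to $|\nu-e|$, and the last one to $|\nu-e|^{1-k}$. So $|\nu-e|$ is comparable to $\operatorname{dist}(\cdot,F)^{1/k}$.

For surfaces, the only case other than Minkowski's is $k=1$. There the two alternatives exclude each other.

\begin{thm}\label{unique}
Let $n=2$ and $k=1$. For every positive smooth $f$ on $\Sp^2$ there is, up to translation, exactly one convex body $K_f$ which is a closed or a capillary solution. The vector $b(f):=b(K_f)\in\R^3$ is continuous in $f$ with respect to the $C^2$ norm, and $f$ is the mean curvature function of a closed strictly convex surface if and only if $b(f)=0$.
\end{thm}

For $k=n$, the vanishing of the defect is exactly \eqref{mink}. In Theorem \ref{unique} the condition is implicit, since $b(f)$ is found by solving a free boundary problem. Theorem \ref{nogo} below shows that it cannot be replaced by conditions of the form \eqref{mink}.

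The same method shows that every obstruction disappears if the hypersurface need not be parametrized by its normal. For $k=n$ this is a theorem of Gluck \cite{Gl}.

\begin{thm}\label{gluck}
Let $n\ge2$ and $1\le k\le n$. For every positive smooth function $f$ on $\Sp^n$ there is a smooth embedding $X:\Sp^n\to\R^{n+1}$ onto a strictly convex hypersurface such that $W_k(X(p))=f(p)$ for all $p\in\Sp^n$.
\end{thm}

By a \emph{local integral} we mean a functional
\[
I(f)=\int_{\Sp^n}\Psi(x,f,\nabla f,\dots,\nabla^mf)\,dA,
\]
where $m\geq0$ is arbitrary and $\Psi$ is a smooth function on the $m$-jets of positive functions. The counterexamples in \cite{GG,MWW} concern particular integrals with $m=0$. The next result excludes all local integrals at once.

\begin{thm}\label{nogo}
Let $1\le k\le n-1$, and let $I_1,\dots,I_N$ be local integrals. Then there are positive smooth functions $f_0,f_1$ with $I_j(f_0)=I_j(f_1)$ for all $j$, such that $f_0$ has a closed solution and $f_1$ has none.
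\end{thm}

We do not claim that the alternatives in Theorem \ref{main} are exclusive when $n\ge3$ and $k<n$, nor that $\partial F$ is smooth when $k\ge2$.

\subsection{Outline of the proof}
Let $\sigma$ be the round metric and $A[h]=\nabla^2h+h\sigma$. In terms of the support function $h$, Eq.~\eqref{cur} reads
\begin{equation}\label{sup}
G(A[h])=\varphi,\qquad G(A):=\left(\binom nk\frac{\sigma_n(A)}{\sigma_{n-k}(A)}\right)^{1/k},\quad \varphi:=\left(\binom nk f^{-1}\right)^{1/k}.
\end{equation}
Guan and Guan bounded the largest eigenvalue of $A[h]$ by the maximum principle. We localize their argument in the manner of Pogorelov \cite{Po}, but with a weight that does not involve $h$. This is possible because the complement of a small cap carries a positive function $\omega$ which vanishes on the boundary and has $A[\omega]>0$. As a result, the diameter of a convex body is controlled by its curvature function outside a small cap, whatever happens inside.

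We then add to $\varphi$ a bump supported in a small cap. Its centre and height are $n+1$ further unknowns, and they compensate for the cokernel of the linearized equation. Degree theory yields a solution. When the cap shrinks to a point, we obtain either a removable singularity or a flat face.

In Theorem \ref{unique}, the difficult case is that of two solutions whose faces have different normals. We turn their difference into a solution of a linear equation with two poles of opposite signs. This is impossible, because the kernel of the adjoint operator defines a diffeomorphism of $\Sp^2$.

\medskip
\textbf{Organization of the paper.} Section \ref{sec2} collects algebraic and geometric facts and two lemmas on linear equations on $\Sp^2$. Section \ref{sec3} contains the a priori estimates and the analysis of an isolated singularity. Theorems \ref{main}--\ref{gluck} are proved in Section \ref{sec4}, and Theorem \ref{nogo} in Section \ref{sec5}.

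\section{Preliminaries}\label{sec2}

\subsection{Elementary symmetric functions}
We write $G^{ij}$ and $G^{ij,rs}$ for the first and second derivatives of $G$, and $\sigma_j(\kappa|i)$ for $\sigma_j$ with $\kappa_i$ omitted. On positive definite matrices, $G$ is concave and homogeneous of degree one, $(G^{ij})>0$ and $G(I)=1$; see \cite{Spr}. Consequently
\begin{equation}\label{Gprop}
G(A+B)\ge G(A)+G(B),\qquad \sum_iG^{ii}\ge1,\qquad G(A)^n\le\det A,
\end{equation}
where the last inequality is Maclaurin's inequality for $A^{-1}$.

\begin{prop}\label{alg}
Let $A=\operatorname{diag}(\lambda_1,\dots,\lambda_n)>0$ with $\lambda_1=\max_i\lambda_i$. Then $G^{11}\lambda_1\le G$, and for every symmetric matrix $B$,
\[
-G^{ij,rs}B_{ij}B_{rs}\ge\frac2{\lambda_1}\sum_{i\ge2}G^{ii}B_{1i}^2 .
\]
\end{prop}

\begin{proof}
The first claim follows from $\sum G^{ii}\lambda_i=G$. With $\kappa_i=1/\lambda_i$ we have $G^{ii}\lambda_i=G\kappa_i\sigma_{k-1}(\kappa|i)/(k\sigma_k(\kappa))$. Hence, for $i\ge2$,
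\[
G^{ii}\lambda_i-G^{11}\lambda_1=\frac{G}{k\sigma_k(\kappa)}(\kappa_i-\kappa_1)\,\sigma_{k-1}(\kappa|1i)\ge0 .
\]
By continuity we may assume that the $\lambda_i$ are distinct. The standard formula for the second derivative of a function of eigenvalues, together with concavity, gives
\[
-G^{ij,rs}B_{ij}B_{rs}\ge2\sum_{i\ge2}\frac{G^{ii}-G^{11}}{\lambda_1-\lambda_i}B_{1i}^2 .
\]
Now insert $G^{11}\le G^{ii}\lambda_i/\lambda_1$.
\end{proof}

\subsection{Support functions}
Functions on $\Sp^n$ are extended to be homogeneous of degree one, and $D$ denotes the Euclidean derivative. A function $h$ is \emph{admissible} on an open set if it is smooth there and $A[h]>0$. We call $h$ \emph{normalized} if $\int xh\,dA=0$.

We recall some facts from \cite{Sch}. Let $K$ be a compact convex set with support function $h$ and faces $F(K,x)=\{X\in K:\ip Xx=h(x)\}$. After a translation, $h$ is normalized, and then $0\in K$. Where $h$ is admissible, $F(K,x)=\{Dh(x)\}$, and $Dh$ parametrizes a strictly convex piece of $\partial K$. Its principal radii are the eigenvalues of $A[h]$, and its area element is $\det A[h]\,dA$. If $h$ is admissible on $\Sp^n$, then for $0\le j\le n$, $e\in\Sp^n$ and $0<\delta\le1$,
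\begin{gather}
\int_{\Sp^n}x\,\sigma_j(A[h])\,dA=0,\label{bal}\\
\int_{\{|x-e|<\delta\}}\sigma_j(A[h])\,dA\le C(n)(\diam K)^j\delta^{n-j}.\label{firey}
\end{gather}
The estimate \eqref{firey} is due to Firey \cite{Fi}.

In the \emph{chart at} $p\in\Sp^n$, a function $w$ is represented by $\bar w(y)=w(p+y)$, $y\in p^\perp$. One has
\begin{equation}\label{chart}
Dw(p+y)=D\bar w(y)+\big(\bar w(y)-\ip y{D\bar w(y)}\big)p .
\end{equation}
The form $D^2\bar w(y)$ is the pullback of $A[w]$ by a linear isomorphism which is independent of $w$, smooth in $y$, and equal to the identity at $y=0$.

\subsection{Linear equations on $\Sp^2$}
In this subsection $Lw=a^{ij}A[w]_{ij}$, where $a$ is a smooth positive definite symmetric tensor. The first lemma is classical and underlies Alexandrov's uniqueness theorem; compare \cite{GWZ}.

\begin{lem}\label{saddle}
Let $Lw=0$ in a connected open set $\Omega\subset\Sp^2$. If $\ip{Dw}{v}$ has a local extremum in $\Omega$ for some $v\neq0$, then $w$ is linear.
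\end{lem}

\begin{proof}
Suppose that $w$ is not linear, and use the chart at any $p\in\Omega$. The equation becomes $\bar a^{ij}(y)\bar w_{ij}=0$. By unique continuation \cite{HW}, $\bar w$ differs from an affine function by $P+O(|y|^{m+1})$, where $P\ne0$ is a homogeneous polynomial of degree $m\ge2$ with $\bar a^{ij}(0)P_{ij}=0$. Write $v=v'+v_0p$ with $v'\perp p$. By \eqref{chart}, the leading nonconstant term of $\ip{Dw}v$ is $\partial_{v'}P$ if $v'\neq0$, and $(1-m)v_0P$ otherwise. Here $\partial_{v'}P\neq0$, because $P$ cannot be a function of one variable. In both cases this term is a nonconstant homogeneous solution of an elliptic equation, so it changes sign.
\end{proof}

\begin{lem}\label{adjoint}
Let $L$ be defined on all of $\Sp^2$, and let $p\neq q$. Then there is a smooth solution of $L^*\phi=0$ with $\phi(p)>0>\phi(q)$.
\end{lem}

\begin{proof}
By Lemma \ref{saddle}, $\ker L$ consists of the linear functions. Since $L$ has index zero, $\dim\ker L^*=3$. We claim that if $\phi\in\ker L^*$ and $\phi(x_0)=0$, $\nabla\phi(x_0)=0$ at some point $x_0$, then $\phi\equiv0$.

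The tensor $\hat a=(\tr a)\sigma-a$ is a Riemannian metric. The linearization of the scalar curvature at $\sigma$ is
\[
\mathcal R(S)=\nabla_i\nabla_jS_{ij}-\Delta\tr S-\tr S,
\]
and hence $\mathcal R(\phi\hat a)=-L^*\phi=0$. The sphere carries no nonzero holomorphic quadratic differential, so every symmetric tensor has the form $\sym\nabla\vartheta+u\sigma$ for a $1$-form $\vartheta$ and a function $u$. Decompose $\phi\hat a$ in this way. As $\sigma$ has constant curvature, $\mathcal R(\sym\nabla\vartheta)=0$. Therefore $0=\mathcal R(u\sigma)=-(\Delta u+2u)$. Thus $u$ is linear and $u\sigma=-\nabla^2u$. Replacing $\vartheta$ by $\vartheta-du$, we obtain
\begin{equation}\label{ck}
\sym\nabla\vartheta=\phi\,\hat a .
\end{equation}
At $x_0$ the tensor $\nabla\vartheta$ is skew. After subtracting a Killing form we may assume that $\vartheta$ and $\nabla\vartheta$ vanish there. Then $\nabla_l\nabla_i\vartheta_j(x_0)$ is symmetric in $l,i$, and by \eqref{ck} it is skew in $i,j$. Hence it is zero, and $\vartheta$ vanishes at $x_0$ to order at least three.

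In isothermal coordinates for $\hat a$, Eq.~\eqref{ck} implies $|\bar\partial(\vartheta_1+i\vartheta_2)|\le C|\vartheta|$. By the Carleman--Hartman--Wintner lemma \cite{HW}, either $\vartheta\equiv0$, or each zero of $\vartheta$ is isolated and has index equal to its order. In the second case the orders add up to $\chi(\Sp^2)=2$, which is impossible. Thus $\vartheta\equiv0$, and the claim follows.

Let $\Phi=(\phi_1,\phi_2,\phi_3)$ be a basis of $\ker L^*$. The claim says that $\det(\Phi,\nabla_1\Phi,\nabla_2\Phi)$ never vanishes. So $N=\Phi/|\Phi|:\Sp^2\to\Sp^2$ is a local diffeomorphism, and hence a diffeomorphism. In particular $N(p)\ne N(q)$, and $\phi=\ip{\Phi}{N(p)-N(q)}$ has the required signs.
\end{proof}

\section{A priori estimates}\label{sec3}

Fix $e\in\Sp^n$, and put $\rho(x)=|x-e|$ and $\Omega_\delta=\{\rho\ge\delta\}$. The main result of this section is the following estimate, in which no norm of $h$ appears on the right.

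\begin{thm}\label{est}
Let $K$ be a compact convex set whose support function $h$ is admissible on $\Sp^n\setminus\{e\}$, and let $g=G(A[h])$. There is a constant $C=C(n)$ such that for $0<\delta\le1/4$,
\begin{gather}
(\rho-\delta)A[h]\le C\|g\|_{C^2(\Omega_\delta)}\,\sigma\quad\text{in }\Omega_\delta,\label{C2}\\
\diam K\le C\|g\|_{C^2(\Omega_{1/4})}.\label{C0}
\end{gather}
\end{thm}

We begin with a weighted form of the estimate in \cite{GG}.

\begin{lem}\label{weight}
Let $h$ be admissible near $x_0$, let $g=G(A[h])$, and let $\lambda_1$ be the largest eigenvalue of $A[h]$. Let $\omega$ be smooth and positive near $x_0$, with $A[\omega](x_0)\ge m\sigma$ and $m>0$. If $\omega\lambda_1$ has a local maximum at $x_0$, then at this point
\[
m\,\omega\lambda_1\le\omega^2\big(g+|\nabla^2g|\big)+2g|\nabla\omega|^2 .
\]
\end{lem}

\begin{proof}
Choose an orthonormal frame at $x_0$ in which $A=A[h]$ is diagonal and $A_{11}=\lambda_1$. Extend it by parallel transport along geodesics from $x_0$. Then $\omega A_{11}$ has a local maximum at $x_0$. So at $x_0$ we have $\omega A_{11i}=-\lambda_1\omega_i$ and, summing over $i$,
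\begin{equation}\label{max}
0\ge\omega\,G^{ii}A_{11ii}-\frac{2\omega}{\lambda_1}G^{ii}A_{11i}^2+\lambda_1G^{ii}\omega_{ii}.
\end{equation}
The tensor $A_{ijl}$ is totally symmetric, and $A_{11ii}=A_{ii11}+A_{11}-A_{ii}$. Differentiating $G(A)=g$ twice and applying Proposition \ref{alg} to $B_{ij}=A_{ij1}$, we find
\[
G^{ii}A_{11ii}\ge g_{11}+\frac2{\lambda_1}\sum_{i\ge2}G^{ii}A_{11i}^2+\lambda_1\sum_iG^{ii}-g .
\]
When this is inserted in \eqref{max}, the third order terms with $i\geq2$ cancel. What remains is
\[
0\ge\omega(g_{11}-g)-2G^{11}\lambda_1\frac{\omega_1^2}{\omega}+\lambda_1G^{ii}(\omega_{ii}+\omega).
\]
We have $G^{11}\lambda_1\le g$, and $G^{ii}(\omega_{ii}+\omega)\ge m$ by \eqref{Gprop}. Multiplying by $\omega$ gives the lemma.
\end{proof}

For $h$ admissible on all of $\Sp^n$, the choice $\omega=1$ gives the estimate of Guan and Guan,
\begin{equation}\label{global}
A[h]\le\max_{\Sp^n}\big(g+|\nabla^2g|\big)\,\sigma .
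\end{equation}
In particular, $g\equiv1$ forces $A[h]\le\sigma$, hence $A[h]=\sigma$, and the body is a unit ball. We shall repeatedly use that an upper bound for $A[h]$ and a positive lower bound for $g$ give a positive lower bound for $A[h]$, by \eqref{Gprop}. The equation is then uniformly elliptic and concave, so the Evans--Krylov and Schauder estimates apply.

\begin{proof}[\textbf{Proof of Theorem \ref{est}}]
We have $\rho^2/2=1-\ip xe$, so $A[\rho^2/2]=\sigma$. Away from $e$, the eigenvalues of $A[\rho]$ are $3\rho/4$ and $1/\rho+\rho/2$. Hence the function
\[
\omega=\rho+\tfrac12\rho^2-\delta-\tfrac12\delta^2
\]
satisfies $A[\omega]\ge\frac12\sigma$, $\rho-\delta\le\omega\le4$ and $|\nabla\omega|\le2$ in $\Omega_\delta$, and it vanishes on $\partial\Omega_\delta$. The maximum of $\omega\lambda_1$ over $\Omega_\delta$ is attained in the interior, and Lemma \ref{weight} gives \eqref{C2}.

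Let $M=\|g\|_{C^2(\Omega_{1/4})}$, and translate $K$ so that $Dh(-e)=0$. By \eqref{C2}, $|D^2h|\le CM$ on $\Omega_1=\{\ip xe\le1/2\}$. Thus $h\le|Dh|\le CM$ on $\Omega_1$. Now $e$ is the sum of two vectors of $\Omega_1$, and $\Omega_1$ contains the equator. Since $h$ is sublinear, $h\le3CM$ on $\Sp^n$, which proves \eqref{C0}.
\end{proof}

Next we determine what can happen at an isolated singularity. From now on $f$ is positive and smooth on $\Sp^n$, and $\varphi$ is as in \eqref{sup}.

\begin{prop}\label{dich}
Let $K$ be a compact convex set whose support function $h$ is admissible and solves \eqref{sup} on $\Sp^n\setminus\{e\}$. Then $K$ is a convex body and $\partial K\in C^{1,1/k}$. If $F=F(K,e)$ has dimension $n$, then $K$ is a capillary solution. Otherwise $K$ is a closed solution.
\end{prop}

\begin{proof}
\textbf{Step 1.} Let $\delta\to0$ in \eqref{C2}, and use $f=\sigma_k(\kappa)\ge\kappa_{\max}\kappa_{\min}^{k-1}$. This gives
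\begin{equation}\label{two}
c\rho^{k-1}\sigma\le A[h]\le C\rho^{-1}\sigma\quad\text{on }\Sp^n\setminus\{e\}.
\end{equation}
Let $X\in F(K,x)$ and $X'\in F(K,x')$, and let $\gamma:[0,d]\to\Sp^n$ be a shortest unit speed geodesic from $x$ to $x'$. The function $u(s)=h(\gamma(s))-\ip X{\gamma(s)}$ is nonnegative and vanishes at $0$. By \eqref{two} and the convexity of $h$, we have $u''+u\ge c\rho(\gamma)^{k-1}$ in the sense of distributions. Therefore
\[
u(d)\ge c\int_0^d\sin(d-s)\,\rho(\gamma(s))^{k-1}ds\ge c'd^{k+1}.
\]
On the other hand, $u(d)=\ip{X'-X}{x'}\le\ip{X'-X}{x'-x}$. It follows that
\[
|x-x'|^k\le C|X-X'| .
\]
So every point of $\partial K$ has only one outer unit normal, $K$ has interior points, and $\partial K\in C^{1,1/k}$. Moreover $Dh$ maps $\Sp^n\setminus\{e\}$ diffeomorphically onto $\partial K\setminus F$. If $\dim F=n$, then $K$ is a capillary solution.

\textbf{Step 2.} Suppose that $\dim F<n$. We show that $A[h]$ is bounded. Let $\Pi$ be a $2$-plane through the origin which is not orthogonal to $e$. Let $R$ be the rotation of $\Pi$ by a small angle $t>0$, extended by the identity on $\Pi^\perp$. Then $Re\neq e$. The support function
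\[
v=\tfrac12\big(h\circ R+h\circ R^{-1}\big)+C_1t^2
\]
is admissible away from $R^{\pm1}e$. If $C_1$ is large in terms of $\|\varphi\|_{C^2}$, then by \eqref{Gprop} it satisfies there
\begin{equation}\label{strict}
G(A[v])\ge\tfrac12\big(\varphi\circ R+\varphi\circ R^{-1}\big)+C_1t^2>\varphi .
\end{equation}
Use the chart at $e$, and let $B=\{|y|\le1\}$. We claim that $\max_B(\bar v-\bar h)=\max_{\partial B}(\bar v-\bar h)$. If not, then for every small $p\in e^\perp$ the function $\bar v-\bar h-\ip py$ has an interior maximum at some point $y_p$. There are three possibilities.
\begin{itemize}
\item Both $\bar v$ and $\bar h$ are smooth at $y_p$. Then $A[v]\le A[h]$ there, contrary to \eqref{strict}.
\item $y_p=0$. Then $\bar v$ is smooth at $y_p$, and $D\bar v(0)-p$ is a subgradient of $\bar h$ at $0$. These subgradients form the projection of $F$ to $e^\perp$, which is a null set.
\item $y_p$ corresponds to $Re$ or $R^{-1}e$. Then $\bar h$ is smooth at $y_p$, and every subgradient of the convex function $\bar v$ at $y_p$ equals $D\bar h(y_p)+p$. This allows at most two values of $p$.
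\end{itemize}
So all small $p$ lie in a null set, which is absurd. The claim is proved.

Since $\bar h$ is smooth near $\partial B$, we have $\bar v-\bar h\le Ct^2$ on $\partial B$, and hence on $B$, with $C$ independent of $t$ and $\Pi$. Given $x\ne e$ near $e$ and a unit tangent vector $\xi$ at $x$, take $\Pi=\operatorname{span}(x,\xi)$ and let $t\to0$. This gives $\nabla^2h(\xi,\xi)\le C$.

\textbf{Step 3.} We now have $c\sigma\le A[h]\le C\sigma$ away from $e$, so $h\in C^{1,1}(\Sp^n)$. On such matrices $G$ agrees with the concave uniformly elliptic operator
\[
\tilde G(B)=\min\{G^{ij}(A)B_{ij}:cI\le A\le CI\}.
\]
Thus $h$ solves $\tilde G(A[h])=\varphi$ almost everywhere, and hence in the viscosity sense. Viscosity solutions of concave uniformly elliptic equations with H\"older dependence on $x$ are of class $C^{2,\alpha}$ \cite[Theorems 6.6 and 8.1]{CC}. By Schauder theory $h$ is admissible on $\Sp^n$.
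\end{proof}

\begin{cor}\label{compact}
Let $h_j$ be normalized support functions, admissible on $\Sp^n\setminus\{e_j\}$. Suppose that $e_j\to e$ and that $G(A[h_j])\to\varphi$ in $C^2_{\rm loc}(\Sp^n\setminus\{e\})$. Then a subsequence converges, uniformly on $\Sp^n$ and in $C^2_{\rm loc}(\Sp^n\setminus\{e\})$, to the support function of a closed or capillary solution for $f$.
\end{cor}

\begin{proof}
By \eqref{C0} and Blaschke's selection theorem, a subsequence converges uniformly to a support function $h$. By \eqref{C2} and the Evans--Krylov estimate, it is locally bounded in $C^{2,\alpha}$ away from $e$. So $h$ is admissible and solves \eqref{sup} on $\Sp^n\setminus\{e\}$, and Proposition \ref{dich} applies.
\end{proof}

For $k=1$, the behaviour at the face is governed by the classical obstacle problem. Translate a capillary solution so that $F\subset e^\perp$. Near $F$, write $\partial K=\{Y-v(Y)e\}$ with $Y\in e^\perp$. Then $v\ge0$ is convex and of class $C^{1,1}$, and $\{v=0\}=F$.

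\begin{prop}\label{fb}
If $k=1$, then $\partial F$ is smooth and $v|_{\{v>0\}}$ is smooth up to $\partial F$. Moreover, with $d=\operatorname{dist}(\cdot,F)$,
\begin{equation}\label{hess}
D^2v-f(e)\frac{Dv\otimes Dv}{|Dv|^2}\to0\quad\text{as }d\to0^+ .
\end{equation}
\end{prop}

\begin{proof}
Let $Q=\sqrt{1+|Dv|^2}$. In $\{v>0\}$, Eq.~\eqref{cur} reads
\[
\Delta v=q:=Qf\Big(\frac{e+Dv}Q\Big)+\frac{v_iv_jv_{ij}}{Q^2}.
\]
We have $|Dv|\le Cd$ and $|D^2v|\le C$. Interior Schauder estimates on balls of radius $d/2$ give $|D^3v|\le C/d$. Hence $q$, extended by $f(e)$ on $F$, is positive and Lipschitz.

Caffarelli's theorem (\cite{Ca}; see also \cite[Chapter 2]{Fr}) states that, in this situation, the free boundary is $C^1$ and $v$ is $C^2$ up to it near any point where $\{v=0\}$ has positive density. This holds at every point of $\partial F$, since $F$ is convex with nonempty interior. By Kinderlehrer and Nirenberg \cite{KN}, such a free boundary and solution are smooth, provided that $v$ has zero Cauchy data and solves a smooth elliptic equation which the zero function fails to satisfy at the boundary point. This is the case here, because $f(e)>0$.

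Finally, let $\mu$ be the outer normal of $\partial F$ in $e^\perp$. On $\partial F$ we have $Dv=0$, and so $D^2v=f(e)\mu\otimes\mu$. Thus $Dv=f(e)d\,\mu+o(d)$, and \eqref{hess} follows.
\end{proof}

\section{Proof of Theorems \ref{main}, \ref{unique} and \ref{gluck}}\label{sec4}

Both existence theorems rest on the following degree argument. Let $\Gamma\subset O(n+1)$ be a group, possibly trivial, and let $V\subset\R^{n+1}$ be the subspace of vectors fixed by $\Gamma$.

\begin{lem}\label{degree}
Let $O\subset V$ be an open neighbourhood of $0$. Let $g_{s,a}$, for $s\in[0,1]$ and $a\in O$, be a smooth family of positive $\Gamma$-invariant functions on $\Sp^n$ such that:
\begin{enumerate}
\item $g_{0,a}=1+c\ip ax+O(|a|^2)$ with $c\neq0$, and for $a\ne0$ the function $g_{0,a}$ is a strictly monotone function of $\ip ax$;
\item the set of those $a$ for which $G(A[h])=g_{s,a}$ has an admissible solution on $\Sp^n$ for some $s$ is relatively compact in $O$.
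\end{enumerate}
Then for some $a\in O$ the equation $G(A[h])=g_{1,a}$ has a normalized $\Gamma$-invariant admissible solution.
\end{lem}

\begin{proof}
Fix an integer $l>n/2+2$. Let $\mathcal X$ be the space of normalized $\Gamma$-invariant functions in the Sobolev space $H^{l+2}(\Sp^n)$, and $\mathcal Y$ the space of $\Gamma$-invariant functions in $H^l(\Sp^n)$. Consider the smooth map
\[
\mathcal F:[0,1]\times\{h\in\mathcal X:A[h]>0\}\times O\to\mathcal Y,\qquad \mathcal F(s,h,a)=G(A[h])-g_{s,a}.
\]
Its derivative in $(h,a)$ at $(0,1,0)$ is $(u,a')\mapsto\frac1n(\Delta u+nu)-c\ip{a'}x$. This is an isomorphism from $\mathcal X\times V$ onto $\mathcal Y$. By ellipticity and the homotopy invariance of the index, the derivative in $(h,a)$ is everywhere Fredholm of index zero. The zero set $Z$ of $\mathcal F$ is compact, by (2), \eqref{global} and elliptic regularity.

The only zero with $s=0$ is $(0,1,0)$. Indeed, at such a zero $\sigma_{n-k}(A[h])=\binom nkg_{0,a}^{-k}\det A[h]$. By \eqref{bal},
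\[
\int_{\Sp^n}\ip ax\big(g_{0,a}^{-k}-c'\big)\det A[h]\,dA=0\quad\text{for all }c'\in\R .
\]
If $a\neq0$ and $c'$ is the value of $g_{0,a}^{-k}$ on $a^\perp$, the integrand has a fixed strict sign off $a^\perp$. Hence $a=0$, and then $h=1$ by \eqref{global}.

We conclude with Smale's degree modulo two \cite{Sm}. Fredholm maps are locally proper, so $\mathcal F$ is proper on a closed neighbourhood $U$ of $Z$. Suppose that $Z$ misses $\{s=1\}$. For small $y\in\mathcal Y$, the set $\mathcal F^{-1}(y)\cap U$ lies close to $Z$. It therefore misses $\{s=1\}$, and it meets $\{s=0\}$ in exactly one point. By the Sard--Smale theorem we may take $y$ to be a regular value. Then this set is a compact $1$-manifold with exactly one boundary point, a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Let $\tau:[0,\infty)\to[0,\infty)$ be smooth, with $\tau=0$ on $[0,1]$ and $\tau(t)\to\infty$ as $t\to\infty$. For $0<\eps<\frac1{32}\min\{1,\min\varphi\}$, choose a smooth nondecreasing function $\psi_\eps$ on $[-1,1]$ which vanishes on $[-1,1-\eps]$ and is positive at $1$. For $a\in V$ put
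\[
g_{s,a}=1-s+s\varphi+\frac{\eps\ip ax}{\sqrt{1+|a|^2}}+\tau(|a|)\,\psi_\eps\big(\ip x{e_a}\big),
\]
where $e_a=a/|a|$, and $e_0$ is any unit vector. This family is smooth, positive and $\Gamma$-invariant, and it satisfies condition (1) of Lemma \ref{degree}.

Let $h$ be an admissible solution of $G(A[h])=g_{s,a}$, with convex body $K$. The last term of $g_{s,a}$ vanishes on $\{|x-e_a|\ge1/4\}$. So \eqref{C0} gives $\diam K\le C$, with $C$ independent of $s$, $a$ and $\eps$. By \eqref{Gprop},
\[
\tau(|a|)^n\int_{\Sp^n}\psi_\eps\big(\ip x{e_a}\big)^n\,dA\le\int_{\Sp^n}\det A[h]\,dA=|\partial K|\le C .
\]
For fixed $\eps$ this bounds $|a|$. Thus condition (2) holds with $O=V$.

Take $\eps_j\to0$. Lemma \ref{degree} provides vectors $a_j$ and normalized $\Gamma$-invariant admissible solutions $h_j$ for $s=1$. Along a subsequence $e_{a_j}\to e$, and then $G(A[h_j])\to\varphi$ in $C^2_{\rm loc}(\Sp^n\setminus\{e\})$. By Corollary \ref{compact}, a subsequence converges to a closed or capillary solution, which is $\Gamma$-invariant. The remaining assertions are \eqref{C0} and Propositions \ref{dich} and \ref{fb}.
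\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{unique}}]
Let $K_1,K_2$ be two solutions, with support functions $h_1,h_2$, and let $w=h_1-h_2$. Away from the normals of the faces,
\begin{equation}\label{lin}
a^{ij}A[w]_{ij}=0,\qquad a^{ij}=\int_0^1G^{ij}\big(A[h_2+sw]\big)\,ds .
\end{equation}

\textbf{Case 1.} \emph{Both $h_1$ and $h_2$ are admissible away from one point $e$.} This includes the case where one of the solutions is closed. Since $Dw$ is bounded, the function
\[
\ip{Dw(x)}e=w(x)+\ip{Dw(x)}{e-x}
\]
extends continuously to $e$. It attains its maximum or its minimum at a point other than $e$. By Lemma \ref{saddle}, $w$ is linear, so $K_1$ is a translate of $K_2$.

\textbf{Case 2.} \emph{Both solutions are capillary, and the normals $e_1,e_2$ of their faces are distinct.} We derive a contradiction. Use the chart at $e_1$. Up to a constant, $\bar h_1$ is the Legendre transform of the function $v$ of Proposition \ref{fb}. Thus $D^2\bar h_1(y)=(D^2v)^{-1}$ at the point where $Dv=y$. By \eqref{hess}, $D^2\bar h_1(y)$ has orthonormal eigenvectors $\xi,\xi'$ such that, as $y\to0$,
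\[
\xi-\frac y{|y|}\to0,\qquad D^2\bar h_1(\xi,\xi)\to\frac1{f(e_1)},\qquad D^2\bar h_1(\xi',\xi')\to+\infty .
\]
The function $\bar h_2$ is smooth at $0$. The two principal curvatures of $K_2$ at the normal $e_1$ are positive with sum $f(e_1)$, so $D^2\bar h_2(0)>f(e_1)^{-1}I$. Hence there is a small $r>0$ such that for $0<|y|\le r$,
\begin{equation}\label{signs}
D^2\bar w(\xi,\xi)<0<D^2\bar w(\xi',\xi'),\qquad (D^2\log|y|)(\xi,\xi)<0<(D^2\log|y|)(\xi',\xi').
\end{equation}

We now replace the singularity by a pole. Let $\chi$ be a smooth function with $\chi=1$ for $|y|\le1/2$ and $\chi=0$ for $|y|\ge3/4$. If $m_1>0$ is small, the function
\[
u=\bar w+m_1\chi(y/r)\log|y|
\]
satisfies $\det D^2u<0$ for $0<|y|\le r$. This follows from \eqref{signs} when $|y|\le r/2$, and from compactness on the remaining annulus. For $r_1<r/2$ let
\[
\tilde u=u-\chi(y/r_1)\big(\bar w-\bar w(0)\big).
\]
For $|y|\le r_1$, the function $\tilde u-\bar w(0)-m_1\log|y|$ equals $(1-\chi(y/r_1))(\bar w-\bar w(0))$. It vanishes for $|y|\le r_1/2$, and its Hessian is $O(r_1^{-1})$, by \eqref{two} and the Lipschitz continuity of $\bar w$. The eigenvalues of $m_1D^2\log|y|$ are $\pm m_1|y|^{-2}$. So if $r_1$ is small, then $\det D^2\tilde u<0$ for $0<|y|\le r$.

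Make the same modification of $-w$ in a disjoint disc around $e_2$, with a constant $m_2>0$. The resulting function $\tilde w$ is smooth on $\Sp^2\setminus\{e_1,e_2\}$. Up to constants, it equals $m_1\log|y|$ near $e_1$ and $-m_2\log|y|$ near $e_2$ in the respective charts.

Each point of $\Sp^2$ has a neighbourhood carrying a smooth positive definite tensor $\tilde a$ with $\tilde a^{ij}A[\tilde w]_{ij}=0$ away from $e_1,e_2$. Where $\tilde w=w$, take the tensor in \eqref{lin}. Where $\det A[\tilde w]<0$, take $(A[\tilde w]^2)^{-1/2}$. Near $e_1$ and $e_2$, take the tensor corresponding to the Laplacian of the chart. A partition of unity gives an operator $\tilde L$ as in Lemma \ref{adjoint}, equal to these Laplacians near $e_1,e_2$, such that
\[
\tilde L\tilde w=2\pi\big(m_1\delta_{e_1}-m_2\delta_{e_2}\big)
\]
in the sense of distributions. Hence $m_1\phi(e_1)=m_2\phi(e_2)$ for every $\phi\in\ker\tilde L^*$. This contradicts Lemma \ref{adjoint}.

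Together with Theorem \ref{main}, this proves everything except the continuity of $b$. Since $\int_{\partial K_f}\nu=0$, the support function $h$ of $K_f$ satisfies
\[
b(f)=-\int_{\Sp^2\setminus\{e\}}x\det A[h]\,dA=-\int_{\Sp^2\setminus\{e\}}x\,f^{-1}\tr A[h]\,dA .
\]
Let $f_j\to f$ in $C^2$. By Corollary \ref{compact} and uniqueness, every subsequence has a further subsequence along which $A[h_j]\to A[h]$ almost everywhere. By \eqref{two}, $\tr A[h_j]\le C|x-e_j|^{-1}$, and these functions are uniformly integrable. Therefore $b(f_j)\to b(f)$.
\end{proof}

In the next proof we use Gluck's idea \cite{Gl} of compressing most of the sphere into a very small disc. Theorem \ref{est} allows us to ignore the derivatives of the data in this disc.

\begin{proof}[\textbf{Proof of Theorem \ref{gluck}}]
It suffices to find a diffeomorphism $T$ of $\Sp^n$ such that $f\circ T$ has a closed solution, for then we can take $X=\nu^{-1}\circ T^{-1}$. We may assume that $f$ is not constant and, after scaling, that $f=c_0:=\binom nk$ at a point where $df\neq0$. Choose a local parametrization $\iota$ around this point with $f(\iota(y))=c_0+y_1$.

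\textbf{Step 1.} Let $E_1,\dots,E_{n+1}$ be the standard basis and $e=E_{n+1}$. Write $x=(\zeta\sin t,-\cos t)$ with $\zeta\in\Sp^{n-1}$ and $0\le t<\pi$. Let $R_\theta$ be the rotation by $\theta$ in the first two coordinates. If $\theta(t)$ is smooth and vanishes near $0$, then $\beta(x)=tR_{\theta(t)}\zeta$ is a diffeomorphism of $\Sp^n\setminus\{e\}$ onto a ball in $\R^n$. Its first component satisfies
\[
\int_{\Sp^n}\beta_1\,x\,dA=c(n)\int_0^\pi\big(\cos\theta(t)E_1-\sin\theta(t)E_2\big)\,t\sin^nt\,dt .
\]
We choose $\theta$ so that this vanishes. For example, let $u(t)\in[0,1]$ be the normalized primitive of $t\sin^nt$, and take $\theta=\Theta\circ u$, where $\Theta$ is smooth, vanishes near $0$, and satisfies $\Theta(u+\frac12)=\Theta(u)+\pi$.

Since $d\beta_1\neq0$, there are vector fields $Y_1,\dots,Y_{n+1}$ with compact support in $\Sp^n\setminus\{e\}$ such that $\int Y_i(\beta_1)\,x\,dA=E_i$. Let $S_a$ be the time-one flow of $\sum a_iY_i$. Then $\int(\beta_1\circ S_a)\,x\,dA=a+O(|a|^2)$. So there is $r>0$ such that the functions $q_{s,a}=s\,\beta_1\circ S_a+(1-s)\ip ax$ satisfy
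\begin{equation}\label{pos}
\int_{\Sp^n}q_{s,a}\ip ax\,dA>0\qquad\text{for }0\le s\le1,\quad 0<|a|\le r .
\end{equation}

\textbf{Step 2.} For small $\eps$, the map $x\mapsto\iota(\eps\beta(x))$ embeds the closed disc $\Omega_{\eps^2}$ in $\Sp^n$. Any two smooth embeddings of a closed $n$-disc in $\Sp^n$ differ by a diffeomorphism of $\Sp^n$ \cite{Pa}. So this map extends to a diffeomorphism $T_\eps$ of $\Sp^n$. For $|a|\le r$ put
\[
f_{s,a}=s\,f\circ T_\eps\circ S_a+(1-s)\big(c_0+\eps\ip ax\big).
\]
These functions lie between two positive constants independent of $\eps$, and $f_{s,a}=c_0+\eps q_{s,a}$ on $\Omega_{\eps^2}$. We claim that for small $\eps$, no $f_{s,a}$ with $r/2\le|a|\le r$ has a closed solution.

Otherwise there are $\eps_j\to0$, $s_j\to s$ and $a_j\to a\neq0$ such that the corresponding functions $f_j$ have closed solutions, with normalized support functions $h_j$. By Corollary \ref{compact}, a subsequence converges to a closed or capillary solution $K$ for the constant $c_0$, with support function $h$. By \eqref{firey},
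\begin{equation}\label{mass}
\int_{\{\rho<\delta\}}\det A[h_j]\,dA=\int_{\{\rho<\delta\}}f_j^{-1}\sigma_{n-k}(A[h_j])\,dA\le C\delta\qquad(0<\delta\le1).
\end{equation}
Hence $\det A[h_j]\to\det A[h]$ in $L^1$. Surface area is continuous under convergence of convex bodies, so $F(K,e)$ has area zero. Thus $K$ is a closed solution, and so it is a unit ball. Now \eqref{bal}, and \eqref{mass} with $\delta=\eps_j^2$, give
\[
0=\frac1{\eps_j}\int_{\Sp^n}(f_j-c_0)\,x\det A[h_j]\,dA\longrightarrow\int_{\Sp^n}q_{s,a}\,x\,dA .
\]
This contradicts \eqref{pos}, and the claim follows.

Fix such an $\eps$. Lemma \ref{degree} applies with $\Gamma$ trivial, $O=\{|a|<r\}$ and $g_{s,a}=(c_0/f_{s,a})^{1/k}$. It shows that $f\circ T_\eps\circ S_a$ has a closed solution for some $a$.
\end{proof}

\section{Counterexamples}\label{sec5}

In this section $1\le k\le n-1$. Write $\W(h)=\sigma_k(A[h]^{-1})$, and let $\W^{ij}$ and $\W^{ij,rs}$ be the derivatives of $A\mapsto\sigma_k(A^{-1})$. The matrix $(\W^{ij})$ is negative definite. If $I$ is a local integral with Euler--Lagrange expression $E$, then the $L^2$ gradient of $h\mapsto I(\W(h))$ is
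\[
J[h]=(\nabla_i\nabla_j+\sigma_{ij})\big(\W^{ij}E[\W(h)]\big).
\]
The value $J[h](x)$ depends only on the germ of $A[h]$ at $x$. We first note that such germs can be prescribed freely.

\begin{lem}\label{germs}
Let $h_1,\dots,h_N$ be admissible near distinct points $x_1,\dots,x_N$, respectively. Then there is an admissible function $h$ on $\Sp^n$ with $A[h]=A[h_j]$ near $x_j$ for every $j$.
\end{lem}

\begin{proof}
Choose $c>0$ and small closed caps $U_j$ centred at $x_j$ such that $u_j=h_j-c$ is admissible near $U_j$. The support function $p_j(x)=\max_{x'\in U_j}\ip{Du_j(x')}x$ equals $u_j$ on $U_j$. For large $\Lambda$, the function
\[
h^0=c+\max_j\big(p_j+\Lambda\ip x{x_j}\big)
\]
equals $h_j+\Lambda\ip x{x_j}$ near $x_j$. Averaging $h^0$ over rotations close to the identity gives smooth functions $h^\delta$ with $A[h^\delta]\ge c\sigma$, and $h^\delta\to h^0$ in $C^2$ near each $x_j$. Let $\chi$ be a cutoff function supported in these neighbourhoods and equal to $1$ near each $x_j$. Then $h=\chi h^0+(1-\chi)h^\delta$ works for small $\delta$.
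\end{proof}

\begin{lem}\label{null}
If $J[h]\equiv0$ for every admissible germ $h$, then $E\equiv0$.
\end{lem}

\begin{proof}
Use normal coordinates $y$ at a point $x_0$. Every finite jet of a positive function at $x_0$ is the jet of $f=\W(h)$ for an admissible germ $h$. To see this, start from a constant $h$ and add homogeneous polynomials of degrees $3,4,\dots$, using that the Laplacian is surjective on polynomials.

Let $E$ have order at most $m$. For a unit vector $\xi$ put
\[
\W'=\W^{ij}\xi_i\xi_j<0,\qquad \W''=\W^{ij,rs}\xi_i\xi_j\xi_r\xi_s,\qquad E_m(\xi)=\sum_{|\alpha|=m}\frac{\partial E}{\partial f_\alpha}\xi^\alpha ,
\]
all evaluated at $x_0$. Add $\ip\xi y^{m+4}/(m+4)!$ to $h$. Modulo $O(|y|^{m+3})$, this changes $A[h]$ by $\ip\xi y^{m+2}\xi\otimes\xi/(m+2)!$, and it changes $f$ by $\W'\ip\xi y^{m+2}/(m+2)!$. So $E[f]$ changes by $\frac12\W'E_m(\xi)\ip\xi y^2+O(|y|^3)$.

If $m\ge1$, then $\W^{ij}$ changes by $O(|y|^3)$, and $J[h](x_0)$ changes by $(\W')^2E_m(\xi)$. Hence $E_m\equiv0$, and $E$ has order at most $m-1$. By induction, $E=E(x,f)$.

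For $m=0$ the same computation gives $(\W')^2E_f+\W''E=0$. Let $\xi$ be an eigenvector of $A[h]$ with eigenvalue $1/\kappa_1$. Then $\W'=-\kappa_1^2\sigma_{k-1}(\kappa|1)$ and $\W''=2\kappa_1^3\sigma_{k-1}(\kappa|1)$, so
\[
\big(f-\sigma_k(\kappa|1)\big)E_f(x_0,f)+2E(x_0,f)=0
\]
for all positive $\kappa$ with $\sigma_k(\kappa)=f$. Since $k\le n-1$, the number $\sigma_k(\kappa|1)$ takes every value in $(0,f)$ while $f$ is kept fixed. Therefore $E=0$.
\end{proof}

For $k=n$ one has $\sigma_k(\kappa|1)=0$, and the last equation allows $E=c(x)f^{-2}$, in agreement with \eqref{mink}.

\begin{lem}\label{dense}
Every positive smooth function can be approximated in any $C^m$ norm by positive smooth functions which have no closed solution.
\end{lem}

\begin{proof}
Take an integer $l>n/2+m+2$. The map $\W:\{h\in H^{l+2}:A[h]>0\}\to H^l$ is smooth and Fredholm of index zero. Its derivative annihilates the linear functions, so it is nowhere surjective. By the Sard--Smale theorem \cite{Sm}, the image of $\W$ is meagre.

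Choose a positive $f'\in H^l$ outside this image and close to the given function. Choose smooth $f_j\to f'$ in $H^l$. Suppose that infinitely many $f_j$ had closed solutions. By \eqref{global} and elliptic regularity, their normalized support functions $h_j$ would satisfy $A[h_j]\ge c\sigma$ and be bounded in $H^{l+2}$. A weak limit would solve $\W(h)=f'$, a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{nogo}}]
A local integral with $E\equiv0$ is constant on the convex set of positive smooth functions. After discarding some of the $I_j$, we may therefore assume that their Euler--Lagrange expressions are linearly independent. If none is left, the theorem follows from Lemma \ref{dense}.

By Lemma \ref{null}, the corresponding expressions $J_1,\dots,J_N$ are linearly independent functions of the point and the germ. So there are admissible germs $h_j$ at points $x_j$ with $\det\big(J_i[h_j](x_j)\big)\neq0$. After moving the points slightly, they are distinct. Lemma \ref{germs} gives an admissible $h$ on $\Sp^n$ for which the functions $J_1[h],\dots,J_N[h]$ are linearly independent.

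Write $I=(I_1,\dots,I_N)$. The derivative at $0$ of the map
\[
t\in\R^N\longmapsto I\Big(\W\Big(h+\sum_jt_jJ_j[h]\Big)\Big)
\]
is the Gram matrix of the $J_j[h]$, which is invertible. Hence every vector near $I(\W(h))$ equals $I(f_0)$ for some $f_0$ which has a closed solution. By Lemma \ref{dense}, this applies to $I(f_1)$ for some $f_1$ which has none.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AS} A. Alarc\'on and R. Souam, \emph{The Minkowski problem, new constant curvature surfaces in $\R^3$, and some applications}, J. Reine Angew. Math. 710 (2016), 1--19.
\bibitem{Al} A. D. Alexandrov, \emph{Uniqueness theorems for surfaces in the large I}, Vestnik Leningrad. Univ. 11 (1956), 5--17.
\bibitem{Ca} L. A. Caffarelli, \emph{The regularity of free boundaries in higher dimensions}, Acta Math. 139 (1977), 155--184.
\bibitem{CC} L. A. Caffarelli and X. Cabr\'e, \emph{Fully nonlinear elliptic equations}, Amer. Math. Soc., 1995.
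\bibitem{CY} S.-Y. Cheng and S.-T. Yau, \emph{On the regularity of the solution of the $n$-dimensional Minkowski problem}, Comm. Pure Appl. Math. 29 (1976), 495--516.
\bibitem{Ch} S.-S. Chern, \emph{Integral formulas for hypersurfaces in Euclidean space and their applications to uniqueness theorems}, J. Math. Mech. 8 (1959), 947--955.
\bibitem{Fi} W. J. Firey, \emph{Local behaviour of area functions of convex bodies}, Pacific J. Math. 35 (1970), 345--357.
\bibitem{Fr} A. Friedman, \emph{Variational principles and free-boundary problems}, Wiley, 1982.
\bibitem{GM} J. A. G\'alvez and P. Mira, \emph{A Hopf theorem for non-constant mean curvature and a conjecture of A. D. Alexandrov}, Math. Ann. 366 (2016), 909--928.
\bibitem{Gl} H. Gluck, \emph{The generalized Minkowski problem in differential geometry in the large}, Ann. of Math. 96 (1972), 245--276.
\bibitem{GG} B. Guan and P. Guan, \emph{Convex hypersurfaces of prescribed curvatures}, Ann. of Math. 156 (2002), 655--673.
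\bibitem{GWZ} P. Guan, Z. Wang and X. Zhang, \emph{A proof of Alexandrov's uniqueness theorem for convex surfaces in $\R^3$}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 33 (2016), 329--336.
\bibitem{HW} P. Hartman and A. Wintner, \emph{On the local behavior of solutions of non-parabolic partial differential equations}, Amer. J. Math. 75 (1953), 449--476.
\bibitem{HI} Y. Hu and M. N. Ivaki, \emph{Capillary $L_p$-curvature problem}, arXiv:2602.21832.
\bibitem{KN} D. Kinderlehrer and L. Nirenberg, \emph{Regularity in free boundary problems}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 4 (1977), 373--391.
\bibitem{MWW} X. Mei, G. Wang and L. Weng, \emph{Convex capillary hypersurfaces of prescribed curvature problem}, arXiv:2504.14392.
\bibitem{Pa} R. S. Palais, \emph{Extending diffeomorphisms}, Proc. Amer. Math. Soc. 11 (1960), 274--277.
\bibitem{Po} A. V. Pogorelov, \emph{The Minkowski multidimensional problem}, Winston, 1978.
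\bibitem{Sa} O. Savin, \emph{The obstacle problem for Monge Amp\`ere equation}, Calc. Var. Partial Differential Equations 22 (2005), 303--320.
\bibitem{Sch} R. Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, 2nd ed., Cambridge Univ. Press, 2014.
\bibitem{STW} W. Sheng, N. S. Trudinger and X.-J. Wang, \emph{Convex hypersurfaces of prescribed Weingarten curvatures}, Comm. Anal. Geom. 12 (2004), 213--232.
\bibitem{Sm} S. Smale, \emph{An infinite dimensional version of Sard's theorem}, Amer. J. Math. 87 (1965), 861--866.
\bibitem{Spr} J. Spruck, \emph{Geometric aspects of the theory of fully nonlinear elliptic equations}, in: Global theory of minimal surfaces, Clay Math. Proc. 2 (2005), 283--309.
\end{thebibliography}
\end{document}
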